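\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\NCSym}{\operatorname{NCSym}}

\title[Equal skew Schur functions in $\NCSym$: a short proof]
{A short proof of the classification of equal skew Schur functions in noncommuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin and van Willigenburg showed that two distinct connected skew diagrams
give the same skew Schur function in noncommuting variables exactly when
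they are a ribbon and its antipodal rotation, and the accompanying
permutations differ by a reversal of the rows.

We give a short, self-contained proof. It rests on two extremal properties
of the diagonal term of the noncommutative Jacobi--Trudi determinant, and
uses no result about skew Schur functions in commuting variables.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Deciding which skew diagrams have the same skew Schur function is a
classical problem. Billera, Thomas and van Willigenburg solved it for
ribbons \cite{btw}, and necessary conditions and sufficient conditions for
general diagrams appear in \cite{mw,rsw}. Answering a question of Rosas and
Sagan \cite{rs}, Aliniaeifard, Li and van Willigenburg \cite{alw} defined
skew Schur functions $s_{(\delta,\D)}$ in noncommuting variables, indexed by
a permutation $\delta$ and a skew diagram $\D$. For these functions, Jin and
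van Willigenburg \cite{jw} obtained the following answer.

\begin{main}
Let $\D\ne\T$ be connected skew diagrams with $n$ boxes, let $\alpha$ be the
row-length composition of $\D$, and let $\delta,\tau\in S_n$. Then
$s_{(\delta,\D)}=s_{(\tau,\T)}$ precisely when all of the following hold:
\begin{enumerate}
\item $\D$ is a nonsymmetric ribbon;
\item $\T$ is the antipodal rotation $\D^*$ of $\D$;
\item $j\mapsto n+1-\tau^{-1}\delta(j)$ maps every block of $[\alpha]$ to itself.
\end{enumerate}
\end{main}

The proof in \cite{jw}, the only earlier one we know of, examines the terms
of the determinant given by the identity and the adjacent transpositions,
and deduces that $\tau^{-1}\delta$ either keeps or reverses the order of the
rows. We borrow that step, as well as the argument for the easy direction.
In \cite{jw} the two alternatives then need different arguments, one
tracking individual blocks and one using the largest entry of the matrix.
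Both pass to commuting variables and invoke the theorem of Reiner, Shaw and
van Willigenburg that equal skew Schur functions have equal row overlap
partitions \cite[Corollary~8.11]{rsw}.

Our simplification is to match the rows of $\D$ with those of $\T$ at the
outset, by minimizing a sum of squares. After that a single inequality,
Lemma~\ref{L:terms}(c), settles each alternative in a few lines. Commuting
variables, the row overlap theorem, the block tracking and the largest entry
are no longer needed.

Section~\ref{S:background} recalls the definitions and proves our one lemma.
The Main Theorem is restated and proved in Section~\ref{S:proof}.

\section{Background}\label{S:background}

\subsection{Compositions, set partitions and skew diagrams}

A \emph{composition} $\gamma=(\gamma_1,\ldots,\gamma_m)$ of $n$ is a list of
positive integers with sum $n$. We write $\ell(\gamma)=m$,
$\gamma!=\gamma_1!\cdots\gamma_m!$ and $\gamma^*=(\gamma_m,\ldots,\gamma_1)$,
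and write $\gamma\succcurlyeq\alpha$ if $\gamma$ arises from $\alpha$ by
summing runs of adjacent parts. Cutting $[n]=\{1,\ldots,n\}$ into intervals
of sizes $\gamma_1,\ldots,\gamma_m$, from left to right, gives a set
partition $[\gamma]$. For instance, $[(2,3,1)]=12/345/6$.

Skew diagrams are taken up to translation and written $\D=\lambda/\mu$ with
nonempty rows $1,\ldots,\ell$, numbered from the top. The \emph{row-length
composition} $\alpha$ has parts $\alpha_i=\lambda_i-\mu_i$. We call $\D$
\emph{connected} if any two consecutive rows share a column. In that case,
for $1\le i<\ell$, rows $i$ and $i+1$ share exactly $d_i+1$ columns, where
\[
d_i=\lambda_{i+1}-\mu_i-1,\qquad 0\le d_i<\alpha_{i+1}.
\]
So $\alpha$ and the $d_i$ together determine $\D$. A \emph{ribbon} is a
connected diagram in which every $d_i$ is $0$. Rotating $\D$ by $180^\circ$
gives the diagram $\D^*$, whose row-length composition is $\alpha^*$, and
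$\D$ is \emph{nonsymmetric} if $\D^*\ne\D$.

\subsection{Symmetric functions in noncommuting variables}

We need three standard facts about the algebra $\NCSym$ and its complete
homogeneous functions $h_\pi$; see \cite{rs} and \cite[Section~2]{alw}. The
$h_\pi$, for $\pi$ a set partition of $[n]$, form a basis of the degree $n$
component. The group $S_n$ acts linearly on this component by
$\delta\circ h_\pi=h_{\delta\pi}$. Finally,
$h_{[\gamma]}=h_{[\gamma_1]}\cdots h_{[\gamma_m]}$.

Let $\D=\lambda/\mu$ be connected, with $n$ boxes and $\ell$ rows, and put
\[
A_{ij}=a_i-b_j,\qquad\text{where } a_i=\lambda_i-i\text{ and }b_j=\mu_j-j.
\]
Both $(a_i)$ and $(b_j)$ are strictly decreasing, so $A_{ij}$ strictly
decreases with $i$ and strictly increases with $j$. Also
\begin{equation}\label{E:entries}
A_{ii}=\alpha_i,\qquad A_{i+1,i}=d_i,\qquad
A_{i,i+1}=\alpha_i+\alpha_{i+1}-d_i.
\end{equation}
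By definition \cite[Definitions~3.1 and~4.2]{alw},
$s_{(\delta,\D)}=\delta\circ s_{[\D]}$ for $\delta\in S_n$. Here $s_{[\D]}$
is the determinant of the matrix $\bigl(h_{[A_{ij}]}/A_{ij}!\bigr)$, with
products taken from the top row down, an entry being $1$ if $A_{ij}=0$ and
$0$ if $A_{ij}<0$.

Call $w\in S_\ell$ \emph{admissible} if $A_{i,w(i)}\ge0$ for all $i$.
Deleting the zeros from $(A_{1,w(1)},\ldots,A_{\ell,w(\ell)})$ then leaves a
composition $\gamma(w)$ of $n$, and the definition reads
\begin{equation}\label{E:det}
s_{[\D]}=\sum_{w\text{ admissible}}\sgn(w)\,\frac{h_{[\gamma(w)]}}{\gamma(w)!}.
\end{equation}

For a ribbon this is the known formula \cite[Corollary~6.4]{alw}
\begin{equation}\label{E:ribbon}
s_{[\D]}=\sum_{\gamma\succcurlyeq\alpha}(-1)^{\ell-\ell(\gamma)}\,
\frac{h_{[\gamma]}}{\gamma!}.
\end{equation}
Indeed, here $a_{i+1}=b_i$, so $w$ is admissible exactly when $w(i)\ge i-1$
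for all $i$. Such a $w$ amounts to a division of $[\ell]$ into intervals
$\{i,\ldots,j\}$, on each of which it is the cycle
$i\mapsto j\mapsto j-1\mapsto\cdots\mapsto i$. That cycle contributes the
sign $(-1)^{j-i}$ and the single part $A_{ij}=\alpha_i+\cdots+\alpha_j$.

\subsection{The terms of the determinant}

A \emph{term} of $\D$ is a set partition $\pi$ such that $h_\pi$ has nonzero
coefficient in $s_{[\D]}$. By \eqref{E:det}, every block of a term is an
interval. Let $R_1,\ldots,R_\ell$ be the blocks of $[\alpha]$ from left to
right. For $1\le i<\ell$, form $\pi_i$ from $[\alpha]$ by moving all but the
last $d_i$ elements of $R_{i+1}$ into $R_i$, and discarding the emptied
block if $d_i=0$. At least one element moves, since $d_i<\alpha_{i+1}$. For
any set partition $\pi$, let $q(\pi)$ be the sum of the squares of its block
sizes.

\begin{lemma}\label{L:terms}
Let $\D$ be a connected skew diagram.
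\begin{enumerate}
\item[(a)] The set partitions $[\alpha],\pi_1,\ldots,\pi_{\ell-1}$ are terms of $\D$.
\item[(b)] Among the terms of $\D$, the minimum of $q$ is attained only at $[\alpha]$.
\item[(c)] If $[\gamma]$ is a term of $\D$ and $\gamma$ first differs from
$\alpha$ in position $k$, then $k<\ell$ and
\[
\gamma_k\ \ge\ \alpha_k+\alpha_{k+1}-d_k\ >\ \alpha_k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{E:entries}, the identity and the transpositions $(i,i+1)$ are
admissible and give these set partitions. It remains to see that nothing
cancels in \eqref{E:det}. Let admissible $v\ne w$ first differ at $i$, say
with $v(i)<w(i)$. Then $v(i)=w(m)$ for some $m>i$, whence
\[
0\le A_{m,v(i)}<A_{i,v(i)}<A_{i,w(i)}.
\]
Thus $\gamma(v)$ and $\gamma(w)$ continue a common initial segment with
different parts, and $\gamma(v)\ne\gamma(w)$.

(b) We have $q([\gamma(w)])=\sum a_i^2+\sum b_i^2-2\sum a_ib_{w(i)}$. As
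$(a_i)$ and $(b_i)$ are strictly decreasing, the rearrangement inequality
\cite[Section~10.2]{hlp} says that the last sum is largest only at $w=\id$.

(c) Write $\gamma=\gamma(w)$, and let $k$ be least with $w(k)\ne k$. Then
$k<w(k)\le\ell$, so $\gamma$ begins
$\alpha_1,\ldots,\alpha_{k-1},A_{k,w(k)}$, and
$A_{k,w(k)}\ge A_{k,k+1}>\alpha_k$. Now apply \eqref{E:entries}.
\end{proof}

The absence of cancellation is also observed in \cite{jw}; see \cite{mx} for
diagrams indexed by compositions, where cancellation can occur. Part (b) is
a numerical counterpart of the fact that the diagonal term is least in
dominance order \cite[Proposition~6.2]{rsw}.

\begin{example}\label{EX:terms}
For $\D=(3,3,1)/(1)$ we have $\alpha=(2,3,1)$ and $(d_1,d_2)=(1,0)$, and
\[
s_{[\D]}=\tfrac1{12}h_{12/345/6}-\tfrac1{24}h_{1234/5/6}
-\tfrac1{48}h_{12/3456}+\tfrac1{120}h_{12345/6}.
\]
The first three terms are $[\alpha]$, $\pi_1$ and $\pi_2$. The four values
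of $q$ are $14,18,20,26$.
\end{example}

\section{Proof of the main theorem}\label{S:proof}

By Lemma~\ref{L:terms}(a), $s_{(\delta,\D)}$ is nonzero of degree $|\D|$, so
nothing is lost by giving the two diagrams the same size.

\begin{theorem}[Jin--van Willigenburg]\label{T:main}
Let $\D\ne\T$ be connected skew diagrams with $n$ boxes, let $\alpha$ be the
row-length composition of $\D$, and let $\delta,\tau\in S_n$. Then
$s_{(\delta,\D)}=s_{(\tau,\T)}$ precisely when all of the following hold:
\begin{enumerate}
\item $\D$ is a nonsymmetric ribbon;
\item $\T=\D^*$;
\item $j\mapsto n+1-\tau^{-1}\delta(j)$ maps every block of $[\alpha]$ to itself.
\end{enumerate}
\end{theorem}

Put $\sigma=\tau^{-1}\delta$. The equality in the theorem is then
$\sigma\circ s_{[\D]}=s_{[\T]}$, and condition (3) says that
$\sigma R_i=\{n+1-j: j\in R_i\}$ for every $i$.

\begin{proof}
Suppose that (1)--(3) hold. If $\gamma\succcurlyeq\alpha$, then each block
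of $[\gamma]$ is a union of blocks $R_i$, so $\sigma[\gamma]=[\gamma^*]$.
Reversal is a bijection from the compositions $\gamma\succcurlyeq\alpha$ to
those $\succcurlyeq\alpha^*$, and it preserves $\ell(\gamma)$ and $\gamma!$.
Hence $\sigma\circ s_{[\D]}=s_{[\D^*]}$ by \eqref{E:ribbon}.

Conversely, suppose that $\sigma\circ s_{[\D]}=s_{[\T]}$, so that $\sigma$
maps the terms of $\D$ bijectively to the terms of $\T$. Let $\beta$, $e_i$
and $Q_i$ be to $\T$ what $\alpha$, $d_i$ and $R_i$ are to $\D$. Since
$\sigma$ preserves $q$, Lemma~\ref{L:terms}(b) gives
$\sigma[\alpha]=[\beta]$. That is, $\sigma R_i=Q_{p(i)}$ for some
$p\in S_\ell$.

For $1\le i<\ell$, the set partition $\sigma\pi_i$ is a term of $\T$ by
Lemma~\ref{L:terms}(a). It is obtained from $[\beta]$ by moving all but
$d_i$ elements of $Q_{p(i+1)}$ into $Q_{p(i)}$. The enlarged block is an
interval that meets these two blocks of $[\beta]$ and no others, so
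$|p(i+1)-p(i)|=1$. As $p$ is injective, it is therefore monotone, which
leaves two cases.

\smallskip
(I) \emph{$p(i)=i$ for all $i$.} Then $\beta=\alpha$. The composition of
$\sigma\pi_i$ first differs from $\beta$ in position $i$, where its part is
$\beta_i+\beta_{i+1}-d_i$. Lemma~\ref{L:terms}(c), applied to $\T$, gives
$d_i\le e_i$. Exchanging $\D$ with $\T$ and $\sigma$ with $\sigma^{-1}$
gives $e_i\le d_i$. So $\D=\T$, which is excluded.

\smallskip
(II) \emph{$p(i)=\ell+1-i$ for all $i$.} Then $\beta=\alpha^*$, and (3)
holds. If some $d_i>0$, then the composition of $\sigma\pi_i$ first differs
from $\beta$ in position $p(i+1)=\ell-i$, where its part is
$d_i<\alpha_{i+1}=\beta_{\ell-i}$. This contradicts Lemma~\ref{L:terms}(c)
for $\T$. So $\D$ is a ribbon, and by the same exchange so is $\T$. Since
$\beta=\alpha^*$, we conclude that $\T=\D^*$, and $\D$ is nonsymmetric
because $\D\ne\T$.
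\end{proof}

\begin{example}
Take $\D$ from Example~\ref{EX:terms}, which is not a ribbon, and
$\sigma(j)=7-j$. If $\sigma\circ s_{[\D]}=s_{[\T]}$, then $\T$ has row
lengths $(1,3,2)$. But $\sigma\pi_1=1/2/3456$ has composition $(1,1,4)$,
whose second part is too small for a term of $\T$.
\end{example}

The converse direction never used the values of the coefficients. Hence
conditions (1)--(3) already follow if $s_{(\delta,\D)}$ and $s_{(\tau,\T)}$
merely involve the same basis elements $h_\pi$.

\end{document}
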